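# Itô's formula for uniformly elliptic diffusions: the exact class of functions

Claude

*Autonomous unpublished manuscript*

**Keywords:** Itô's formula, divergence form operators, forward integrals, quadratic covariations, capacity.

**Abstract.** Let $X$ be a uniformly elliptic diffusion in divergence form on $\mathbb R^d$, with measurable coefficients and arbitrary initial law $\nu$, and let $F\in W^{1,1}_{\rm loc}$. We prove Itô's formula, with a forward integral and quadratic covariations, when $|D^2F|$ is locally integrable against the potential of $\nu$. It is enough that $F$ agree with such functions outside open sets that the process hits with arbitrarily small probability. We then prove the converse: if the forward integral exists for all coefficients, however close to the identity, then $F$ is of this form. In dimension one the class obtained is $W^{2,1}_{\rm loc}$. In particular, the Föllmer–Protter formula does not extend to measurable coefficients, even for convex $C^1$ functions.

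## 1 Introduction

A diffusion generated by $\operatorname{div}(a\nabla)$, with $a$ merely measurable, need not be a semimartingale. It has a quadratic variation, so Itô's formula for $F\in C^2$ still makes sense, with integrals defined as limits of Riemann sums [8]. For which functions $F$ does the formula survive? We answer this question for every initial law.

**Setting.** For $\lambda>1$, let $\mathcal A_\lambda$ be the set of measurable symmetric matrix fields on $\mathbb R^d$ with $\lambda^{-1}I\le a\le\lambda I$. Let $\mu$ be the standard Gaussian law. The distance $\int|a-a'|\,d\mu$ makes $\mathcal A_\lambda$ a complete metric space. We write $X$ for the canonical process and $P^a_\nu$ for the law of the diffusion generated by $\operatorname{div}(a\nabla)$ with initial law $\nu$. The case $a=I$ is called Brownian motion. The resolvent is $U^a=\int_0^\infty e^{-t}P^a_t\,dt$, and $U^a\nu$ is the density of the potential of $\nu$.

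**Notation 1.** We work on $[0,1]$; a dilation gives any other horizon. Put $t_i=i2^{-n}$ and $\Delta_iY=Y_{t_{i+1}}-Y_{t_i}$. For $F\in W^{1,1}_{\rm loc}$, fix a finite Borel version of $\nabla F=(f_1,\dots,f_d)$ and set
$$I_n(t)=\sum_{t_{i+1}\le t}\nabla F(X_{t_i})\cdot\Delta_iX,\qquad Q_n^{kl}(t)=\sum_{t_{i+1}\le t}\Delta_if_k(X)\,\Delta_iX^l .$$
Their limits, when they exist, are denoted by $\int_0^t\nabla F(X_s)\,dX_s$ and $[f_k(X),X^l]_t$. The formula in question is
$$F(X_t)-F(X_0)=\int_0^t\nabla F(X_s)\,dX_s+\frac12\sum_{k=1}^d[f_k(X),X^k]_t. \tag{1}$$

For Brownian motion, Föllmer and Protter [9] proved (1) for all $F\in H^1_{\rm loc}$ and quasi-every starting point. Extensions to diffusions and martingales with regular coefficients are given in [3, 15]. Ananova and Cont [2] recently gave a pathwise formula on a path-dependent subspace of $W^{2,1}$, and checked its hypotheses along Brownian paths for functions with more than two derivatives.

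For measurable $a$, the integrals of Nakao [16] and their extensions [4, 20] yield Itô formulas of another kind, in which the integral is not defined by the sums $I_n$. See also [14, 17] for integrals built by time reversal. The closest result to ours is that of Dupoiron, Mathieu and San Martin [5, Théorème 1]. They prove (1), with limits in probability at each fixed time, for $F\in L^2$ such that
$$\int|\nabla F|^2\,U^a\nu\,dx<\infty\qquad\text{and}\qquad\int|D^2F|^2\,U^a\nu\,dx<\infty. \tag{2}$$
This covers $H^2_{\rm loc}$ for quasi-every starting point, and $W^{2,p}$ with $p>d\vee2$ for every starting point.

Let $g(x)$ equal $1$, $1+\log^+(1/|x|)$ or $1+|x|^{2-d}$ according as $d=1$, $d=2$ or $d\ge3$. The weight $w_\nu=g*\nu$ is comparable to $U^a\nu$ on compact sets. Put
$$\mathcal W_\nu=\{G\in W^{2,1}_{\rm loc}:\ |D^2G|\,w_\nu\in L^1_{\rm loc}\}.$$
With $\sigma_O=\inf\{t>0:X_t\in O\}$, put also
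$$c_\nu(A)=\inf\{E^I_\nu e^{-\sigma_O}:\ O\text{ open},\ |A\setminus O|=0\}.$$

**Definition 1: Admissible functions.** A function $F\in W^{1,1}_{\rm loc}$ is *$\nu$-admissible* if
$$\inf_{G\in\mathcal W_\nu}c_\nu(\{F\ne G\})=0 .$$

This notion does not involve $a$. We show that, for every $\nu$ and every $\lambda>1$,

> the sums $I_n$ converge uniformly in $P^a_\nu$-probability for all $a\in\mathcal A_\lambda$ if and only if $F$ is $\nu$-admissible, and (1) then holds for every uniformly elliptic $a$.

Two points deserve emphasis. The direct part (Theorem 1) removes the first condition in (2), lowers the exponent in the second from $2$ to $1$, and localizes it. The converse (Theorem 2) shows that nothing more can be gained. If $F$ satisfies the first condition in (2) but is not admissible, the conclusion of [5] fails for all $a$ outside a meagre subset of $\mathcal A_\lambda$.

The direct part rests on a Taylor estimate from [5]. The converse is the main contribution. It combines Saks's category argument, the $H^{-1}$ bound of Kipnis and Varadhan [12], a minimax argument in the spirit of Nikishin's factorization theorem, and a Whitney extension. Its last step uses classical laminates and the fact that stochastic integrals need not pass to the limit under homogenization, for which see Lejay [13]. The localization of additive functionals below is related to the zero-one law of [11].

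## 2 Elliptic diffusions and potentials

### 2.1 Definitions and results

**Notation 2.** Unless otherwise indicated, constants $C$ depend only on $d$ and $\lambda$. We write $q_t$ for the centred Gaussian density with covariance $tI$, and $(f)_B$ for the average of $f$ over $B$. A random variable is *cylindrical* if it is a Borel function of finitely many $X_t$. "Excessive" means $1$-excessive, for Brownian motion when no $a$ is specified. We put $e^a_O(x)=E^a_xe^{-\sigma_O}$ and $e_O=e_O^I$.

We use the following known facts.

**(F1)** (Aronson, Nash; see [19].) For $a\in\mathcal A_\lambda$,
$$C^{-1}q_{t/C}(x-y)\le p^a_t(x,y)\le Cq_{Ct}(x-y),$$
and the family $(p^a)$ is equicontinuous on compact subsets of $(0,\infty)\times\mathbb R^{2d}$.

Hence the law of $X_t$ is equivalent to Lebesgue measure for $t>0$, and the laws $(P_\nu^a)_{a\in\mathcal A_\lambda}$ are tight. The kernel of $U^a$ is at most $Cg(x-y)$, and is comparable to $g(x-y)$ when $|x-y|$ is bounded.

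**(F2)** (Fukushima's decomposition [10, Ch. 5].) If $\nu$ is absolutely continuous and $t$ is dyadic, then $\sum_{t_{i+1}\le t}\Delta_iX^k\Delta_iX^l\to2\int_0^ta_{kl}(X_s)\,ds$ in probability.

**(F3)** ([10, §4.4] and the strong Feller property.) If $a=a'$ on an open set, the two processes killed on leaving it have the same law from each of its points.

**(F4)** ([10, §2.1, §4.2].) Each $v\in H^1$ has a quasi-continuous version $\tilde v$. Convergence in $H^1$ implies convergence quasi-everywhere along a subsequence. Moreover $c_\mu(\{|v|\ge t\})\le C\|v\|_{H^1}/t$.

**(F5)** ([1, Lemma 3.76], [6, §4.7].) The derivative of a $BV_{\rm loc}$ function vanishes on $\mathcal H^{d-1}$-null sets, and therefore on sets of zero capacity.

The set function $c_\nu$ is subadditive, and $c_\nu(\{|x|>R\})\to0$ as $R\to\infty$. If $u$ is excessive, then $\{u>t\}$ is open, and optional stopping gives
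$$c_\nu(\{u>t\})\le t^{-1}\int u\,d\nu. \tag{3}$$

For every ball $B$,
$$(w_\nu)_B\le C\inf_Bw_\nu, \tag{4}$$
because this holds for all translates of $g$. Summing over dyadic shells gives $\int_B|x-y|^{1-d}w_\nu(x)\,dx\le C_Bw_\nu(y)$ for $y\in B$. We also have the standard bound $|f(x)|\le(|f|)_B+C\int_B|x-y|^{1-d}|\nabla f(y)|\,dy$. Applied to $\nabla G$ and then to $G$, it shows that $(|G|+|\nabla G|)w_\nu\in L^1_{\rm loc}$ for $G\in\mathcal W_\nu$. So $\mathcal W_\nu$ is stable under smooth cut-offs, and $G$ may be taken compactly supported in Definition 1.

**Lemma 1.** (a) *Let $V\ge0$ be finite and Borel, and let $\zeta$ be an independent exponential time of mean $1$. The function*
$$u^a_V(x)=E^a_x\Big[1-e^{-\int_0^\zeta V(X_s)ds}\Big]$$
*is excessive for $a$. It satisfies $U^a(V(1-u_V^a))\le u^a_V$, with equality if $V$ is bounded.*

(b) *Let $u$ be excessive, with $0\le u\le1$. Then $u\in H^1_{\rm loc}$, and*
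$$\int\chi|\nabla u|^2\le\int u\,(\chi+|\Delta\chi|)\qquad(0\le\chi\in C_c^\infty). \tag{5}$$
*If $B$ is a ball of radius $r\le1$ and $z$ is within $10r$ of its centre, then $(u)_B+r^2(|\nabla u|^2)_B\le Cu(z)$.*

*Proof.* (a) For bounded $V$, take expectations in
$$1-e^{-\int_0^\zeta V}=\int_0^\zeta V(X_s)\,e^{-\int_s^\zeta V}ds.$$
In general, apply this to $V\wedge j$ and use monotone convergence and Fatou's lemma.

(b) We have $\Delta u\le u$. After mollification, $\Delta(u-u^2/2)\le u-|\nabla u|^2$, which gives (5). Finally, $u(z)\ge e^{-r^2}P^I_{r^2}u(z)\ge C^{-1}(u)_{2B}$. ∎

We call $V\ge0$ *$\nu$-finite* if $\int_0^tV(X_s)\,ds<\infty$ for all $t$, $P^a_\nu$-almost surely.

**Lemma 2.** (a) *Let $O_j$ be open sets. If $\int e^a_{O_j}d\nu\to0$ for one $a\in\mathcal A_\lambda$, then this holds uniformly over $a\in\mathcal A_\lambda$.*

(b) *The property of being $\nu$-finite does not depend on $a$.*

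*Proof.* (a) Let $O\subset B_R$ be open and let $a'\in\mathcal A_\lambda$. By Lemma 1, $u^{a'}_{j1_O}=U^{a'}\varphi_j$, where $\varphi_j\ge0$ vanishes off $O$. These functions increase to $e^{a'}_O$. On $\overline{B_R}$, the potentials $U^a\varphi_j$ and $U^{a'}\varphi_j$ are comparable, and in particular bounded independently of $j$. Since
$$U^a\varphi_j(x)=E^a_x\big[e^{-\sigma_O}U^a\varphi_j(X_{\sigma_O})\big],$$
we get $e^{a'}_O\le C_Re^a_O$ on $\overline{B_R}$. For an arbitrary open set $O$ it follows that, everywhere,
$$e^{a'}_O\le C_Re^a_O+e^{a'}_{\{|x|>R-1\}}.$$
Tightness concludes the proof.

(b) Let $V$ be $\nu$-finite for $a$, and put $O_j=\{u^a_{V/j}>1/2\}$. Then $\int e^a_{O_j}d\nu\le2\int u^a_{V/j}\,d\nu\to0$, and $\int_{O_j^c}V\,U^a\nu\le2j$. Thus $V1_{O_j^c}w_\nu\in L^1_{\rm loc}$, so $V1_{O_j^c}$ is $\nu$-finite for every $a'$. By (a), $\sigma_{O_j}\to\infty$ in $P^{a'}_\nu$-probability. ∎

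By the Markov property, a $\nu$-finite function is $\mu$-finite. Likewise, a $\nu$-admissible function is $\mu$-admissible. Note that $w_\mu$ is bounded, so $\mathcal W_\mu=W^{2,1}_{\rm loc}$.

**Lemma 3.** (a) *If $\nu$ has a density bounded by $D$, then for $T\le1$, $a\in\mathcal A_\lambda$ and $f\in L^2$,*
$$E^a_\nu\Big(\int_0^Tf(X_s)\,ds\Big)^2\le CD\|f\|_{H^{-1}}^2 .$$

(b) *If $f$ is bounded and Borel, and $s<t\le1$ are dyadic, then $2^{-n}\sum_{s\le t_i<t}f(X_{t_i})\to\int_s^tf(X_r)\,dr$ in $L^1(P^a_\nu)$, uniformly over $a\in\mathcal A_\lambda$.*

(c) *Let $a_j,a\in\mathcal A_\lambda$. Assume either that $a_j\to a$ in $\mathcal A_\lambda$, or that*
$$a_j^{-1}=a^{-1}+\kappa1_W\,\varepsilon_j\,\xi\otimes\xi,\qquad\varepsilon_j(x)=\operatorname{sign}\sin(j\,x\cdot\xi), \tag{6}$$
*with $\kappa$ a constant, $W$ a Borel set and $|\xi|=1$. Then, for every $\nu$, the finite-dimensional laws of $P^{a_j}_\nu$ converge in total variation to those of $P^a_\nu$.*

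*Proof.* (a) Since $\langle f,P^a_sf\rangle\ge0$, the left side is at most
$$2D\int_0^1\langle f,P^a_sf\rangle\,ds\le2eD\langle f,U^af\rangle\le CD\|f\|^2_{H^{-1}}.$$

(b) For Lipschitz $f$ this follows from (F1). In general, approximate $f$ boundedly and almost everywhere by Lipschitz functions. Times in $[0,\epsilon]$ contribute $O(\epsilon)$. On $[\epsilon,1]$ the densities of $X_r$ are dominated by a single integrable function.

(c) Let $\alpha>0$, $f\in L^2$, $v_j=(\alpha-\operatorname{div}a_j\nabla)^{-1}f$ and $J_j=a_j\nabla v_j$. Along a subsequence, $v_j\rightharpoonup v$ in $H^1$ and $J_j\rightharpoonup J$ in $L^2$. We claim that $\nabla v=a^{-1}J$.

This is clear in the first case. In the second, $\varepsilon_j\xi=\nabla\phi_j$ with $\phi_j\to0$ uniformly, and $\operatorname{div}J_j$ is bounded in $L^2$. So
$$\varepsilon_j\,\xi\cdot J_j=\operatorname{div}(\phi_jJ_j)-\phi_j\operatorname{div}J_j$$
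tends to $0$ in distributions, hence weakly in $L^2$. The claim now follows from $\nabla v_j=a_j^{-1}J_j$.

Thus the resolvents converge weakly. By (F1) and uniqueness of Laplace transforms, $p^{a_j}\to p^a$ locally uniformly. Scheffé's lemma concludes the proof. ∎

The next result will be used to produce the functions $G$ of Definition 1.

**Proposition 1.** *There is $\eta=\eta(d)\in(0,1/2)$ with the following property. Let $F\in W^{1,1}_{\rm loc}$, let $u$ be excessive with values in $[0,1]$, and put $E=\{u<1/2\}$. Suppose that a vector field $h\in W^{1,1}_{\rm loc}$ satisfies*
$$h=\nabla F\ \text{ a.e. on }E,\qquad 1_E|Dh|\,w_\nu\in L^1_{\rm loc}.$$
*Then some $G\in\mathcal W_\nu$ equals $F$ a.e. on $\{u\le\eta\}$. In particular, $c_\nu(\{F\ne G\})\le\eta^{-1}\int u\,d\nu$.*

### 2.2 Proof of Proposition 1

We may assume that the open set $O=\{u>\eta\}$ is neither empty nor $\mathbb R^d$. Take a Whitney covering of $O$ (cf. [18, Ch. VI]) by balls $B_i=B(z_i,r_i)$ with $r_i=\operatorname{dist}(z_i,O^c)/10$. Each ball meets boundedly many others, all of comparable radius. There is a partition of unity $(\phi_i)$ on $O$, with $\phi_i$ supported in $\frac12B_i$ and $|D^m\phi_i|\le Cr_i^{-m}$ for $m\le3$. Write $i\sim j$ when $\frac12B_i$ meets $\frac12B_j$.

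We attach to each ball an affine function $\ell_i$, with gradient $c_i$. If $r_i>1$, we take $\ell_i=0$. Only finitely many such balls, or neighbours of such balls, meet a given compact set. They can therefore be ignored in the local estimates below.

**1) Choice of $\ell_i$.** Let $B=B_i$ and $r=r_i\le1$. For $f\ge0$, put $f[x,y]=\int_0^1f(x+s(y-x))\,ds$. The average of $f[x,y]$ over $B\times B$ is at most $2^d(f)_B$.

Call $(x,y)\in B\times B$ *good* if $u(x)+2r|\nabla u|[x,y]<1/2$. By Lemma 1(b), the proportion of pairs that are not good is at most $C\sqrt\eta$.

Sobolev functions are absolutely continuous on almost every segment. So, for almost every good pair, almost every point of $[x,y]$ lies in $E$, and
$$|F(y)-F(x)-h(x)\cdot(y-x)|\le4r^2\,(1_E|Dh|)[x,y].$$

By the inequalities of Poincaré and Chebyshev, we can choose $x_i\in B$ so that the following hold, with $c_i=h(x_i)$, $\ell_i(y)=F(x_i)+c_i\cdot(y-x_i)$ and $A_i=\{y:(x_i,y)\text{ is good}\}$:
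$$\int_B|h-c_i|\le Cr\int_B|Dh|,\qquad|c_i||B|+\frac1r\int_B|F-\ell_i|\le C\int_B(|h|+|\nabla F|), \tag{7}$$
$$|B\setminus A_i|\le C\sqrt\eta\,|B|,\qquad\int_{A_i}|F-\ell_i|\le Cr^2\int_B1_E|Dh|. \tag{8}$$

If $i\sim j$, then $B_i\cap B_j$ contains a ball of radius comparable to $r_i$. Fix $\eta$ so small that $|A_i\cap A_j|\ge|B_i|/C$. An affine function is controlled on $B_i$ by its mean modulus on such a set. Hence (8) gives
$$\sup_{B_i\cup B_j}|\ell_i-\ell_j|+r_i|c_i-c_j|\le Cr_i^2m_{ij},\qquad m_{ij}=r_i^{-d}\int_{B_i\cup B_j}1_E|Dh|. \tag{9}$$

**2) The extension.** Put $G=F-\sum_i\phi_i(F-\ell_i)$. By (7), the series converges absolutely in $W^{1,1}_{\rm loc}$. We have $G=F$ off $O$ and $G=\sum\phi_i\ell_i$ on $O$. Checking separately on $O$ and on $O^c\subset E$, we find that almost everywhere
$$\nabla G=h-\sum_i\phi_i(h-c_i)+\sum_{i\sim j}\phi_j(\ell_i-\ell_j)\nabla\phi_i .$$
By (7) and (9), both series converge absolutely in $W^{1,1}_{\rm loc}$. So $G\in W^{2,1}_{\rm loc}$, and $D^2G=Dh$ a.e. off $O$.

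On $\frac12B_j$, write $G=\ell_j+\sum_{i\sim j}\phi_i(\ell_i-\ell_j)$. Then (9) gives $|D^2G|\le C\sum_{i\sim j}m_{ij}$ there. By (4),
$$m_{ij}\int_{B_j}w_\nu\le C\int_{B_i\cup B_j}1_E|Dh|\,w_\nu .$$
Summing shows that $G\in\mathcal W_\nu$. The last assertion is (3). ∎

## 3 Itô's formula

In this section $a$ and $\nu$ are fixed, and "u.p." means uniformly on $[0,1]$ in $P^a_\nu$-probability. We first treat compactly supported functions in $\mathcal W_\nu$, and then localize.

### 3.1 Quadratic covariations

**Proposition 2.** *Let $G\in\mathcal W_\nu$ have compact support. Then, u.p., the sums $Q_n^{kl}$ associated with $G$ converge to $2\int_0^t(D^2G\,a)_{kl}(X_s)\,ds$, and*
$$R_n(t):=\sum_{i\ge1,\ t_{i+1}\le t}\big(\Delta_iG(X)-\nabla G(X_{t_i})\cdot\Delta_iX\big)\longrightarrow\int_0^ta:D^2G\,(X_s)\,ds .$$

*Proof.* Put $\delta=2^{-n}$ and $\Phi(x,y)=|y-x|^2\,|D^2G|[x,y]$. For almost every $(x,y)$, this bounds both
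$$|G(y)-G(x)-\nabla G(x)\cdot(y-x)|\qquad\text{and}\qquad|\nabla G(y)-\nabla G(x)|\,|y-x|.$$

Let $K$ be the constant in (F1). We have $|z|^2q_{K\delta}(z)\le C\delta\,q_{2K\delta}(z)$. So, for $t\ge\delta$,
$$\begin{aligned}E^a_\nu\Phi(X_t,X_{t+\delta})&\le C\delta\int_0^1dr\int|D^2G|\,(q_{Kt+2Kr^2\delta}*\nu)\,dx\\&\le C\int_t^{t+\delta}ds\int|D^2G|\,(q_{3Ks}*\nu)\,dx .\end{aligned} \tag{10}$$
This is the computation of [5, Proposition 3].

Fix a dyadic $s>0$. Consider the terms with $i\ge1$ and $t_{i+1}\le s$, and the parts over $[0,s]$ of the announced limits. By (10), their expected total variation is at most
$$C\int|D^2G|\int_0^sq_{3Kr}*\nu\,dr\,dx .$$
This tends to $0$ with $s$, because $\int_0^1q_{3Kr}\,dr\le Cg$.

On $[s,1]$, the same quantities are at most $C_s\|D^2G\|_{L^1}$. By density in $W^{2,1}$, it suffices on that interval to treat $G\in C_c^\infty$. In that case the result follows from Taylor's formula, (F2) and the Markov property at time $s$, as in [8].

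There remains the term $i=0$ of $Q_n^{kl}$. Since $\Delta_0X/\sqrt\delta$ is tight, it suffices to show that $\sqrt\delta\,E^a_\nu|\nabla G(X_\delta)|\to0$. From $|\nabla G|\le C|\cdot|^{1-d}*|D^2G|$ we get
$$\sqrt\delta\,E^a_\nu|\nabla G(X_\delta)|\le C\iint\frac{\sqrt\delta}{(\sqrt\delta+|x-y|)^{d-1}}\,|D^2G(y)|\,dy\,\nu(dx).$$
The fraction is at most $g(x-y)$, and tends to $0$ for $x\ne y$. Dominated convergence concludes the proof. ∎

### 3.2 Forward integral

Let $F$ be $\nu$-admissible. Choose compactly supported $G_j\in\mathcal W_\nu$ and open sets $O_j$ such that
$$F=G_j\ \text{ a.e. off }O_j,\qquad\int e_{O_j}d\nu\to0. \tag{11}$$
The sets $\{F=G_j\}$ cover almost all of $\mathbb R^d$. By locality of weak derivatives, setting $\mathsf H=D^2G_j$ on $\{F=G_j\}$ defines a symmetric matrix field almost everywhere, independently of all choices. We fix a finite Borel version of it. If $F\in W^{2,1}_{\rm loc}$, then $\mathsf H=D^2F$. By Lemma 2(a), $|\mathsf H|$ is $\nu$-finite.

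We use the version of $F$ that equals its approximate limit wherever a finite one exists.

**Theorem 1.** *Let $F$ be $\nu$-admissible and let $a$ be uniformly elliptic. Then $F$ has a finite approximate limit at $\nu$-almost every point, and $(F(X_t))_{0\le t\le1}$ has a continuous modification under $P^a_\nu$. The sums $I_n$ and $Q^{kl}_n$ converge u.p., with*
$$[f_k(X),X^l]_t=2\int_0^t(\mathsf Ha)_{kl}(X_s)\,ds .$$
*For this modification, (1) holds almost surely for all $t\le1$.*

*Proof.* 1) Let $G\in\mathcal W_\nu$ have compact support. Then $G=\Gamma*\Delta G$ a.e., where $\Gamma$ is the fundamental solution of the Laplacian. The functions $G^{(m)}=\Gamma*(\Delta G\,1_{|\Delta G|\le m})$ are continuous and converge a.e. to $G$. On any ball $B$, for $m'\ge m$,
$$|G^{(m')}-G^{(m)}|\le C_{B,G}\,U^a\varphi_m,\qquad\varphi_m=|\Delta G|\,1_{|\Delta G|>m}.$$
The supermartingale $e^{-t}U^a\varphi_m(X_t)$ has initial mean $\int\varphi_mU^a\nu\to0$. By the maximal inequality, $G^{(m)}(X)$ converges u.p. to a continuous process $Y$, and $Y_t=G(X_t)$ a.s. for each $t>0$.

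For $t\ge\delta=2^{-n}$, the forward sum of $G$ is
$$\nabla G(X_0)\cdot\Delta_0X+Y_{\delta\lfloor t/\delta\rfloor}-Y_\delta-R_n(t).$$
By Proposition 2, it converges u.p. to $Y_t-Y_0-\int_0^ta:D^2G(X_s)\,ds$.

2) Take $G_j$ and $O_j$ as in (11). By Lemma 2(a), $P^a_\nu(\sigma_{O_j}\le1)\to0$. On $\{\sigma_{O_j}>1\}$, for each $t\in(0,1]$, the values of $F,\nabla F,\mathsf H$ at $X_t$ a.s. equal those of $G_j,\nabla G_j,D^2G_j$. The value given to the gradient at $X_0$ only affects terms that tend to $0$. This proves the convergence statements and (1), with $F(X)$ replaced by a continuous process $Y$ such that $Y_t=F(X_t)$ a.s. for each $t>0$.

3) For $\nu$-almost every $x$, the sequence $F(X_{2^{-n}})$ converges $P^a_x$-a.s. to $Y_0$. The limit is a constant, by Blumenthal's law. The lower bound in (F1) shows that this constant is the approximate limit of $F$ at $x$. ∎

**Corollary 1.** *If $F\in W^{2,p}_{\rm loc}$ with $p\ge1$ and $p>d/2$, then Theorem 1 applies for every initial law.*

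*Proof.* The weight $w_\nu$ belongs to $L^{p/(p-1)}_{\rm loc}$, so $F\in\mathcal W_\nu$. ∎

**Corollary 2.** *If $F$ is $\mu$-admissible, in particular if $F\in W^{2,1}_{\rm loc}$, then Theorem 1 applies under $P_x^a$ for quasi-every $x$. The exceptional set does not depend on $a$.*

*Proof.* In (11) for $\mu$, arrange that $\sum_j\int e_{O_j}d\mu<\infty$. The excessive functions $\sum_je_{O_j}$ and $U^I|D^2G_j|$ are finite a.e., hence quasi-everywhere. At a point $x$ where all of them are finite, $F$ is $\delta_x$-admissible. ∎

We have not used [5, Proposition 1], whose treatment of time $0$ needs more than the first condition in (2). Indeed, for $d\ge3$ and $\nu=\delta_0$, that condition allows $F(x)=\log\log(1/|x|)$ near the origin.

## 4 The converse

### 4.1 Results

**Theorem 2.** *Let $\nu$ be a probability measure on $\mathbb R^d$, let $F\in W^{1,1}_{\rm loc}$, and let $\lambda>1$. The following are equivalent.*

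1. *$F$ is $\nu$-admissible.*
2. *For every uniformly elliptic $a$, the sums $I_n$ and $Q_n^{kl}$ converge uniformly in $P^a_\nu$-probability, and (1) holds.*
3. *For every $a\in\mathcal A_\lambda$, the sums $I_n$ converge uniformly in $P^a_\nu$-probability.*
4. *$|\nabla F|^2$ is $\nu$-finite, and the set of $a\in\mathcal A_\lambda$ for which both $I_n(1/2)$ and $I_n(1)$ converge in $P^a_\nu$-probability is not meagre.*

**Corollary 3.** *Let $F(x)=\varphi(x_1)$, with $\varphi\in W^{1,1}_{\rm loc}(\mathbb R)$. For any $\nu$, the statements of Theorem 2 hold if and only if $\varphi\in W^{2,1}_{\rm loc}(\mathbb R)$, provided that $F\in\mathcal W_\nu$ whenever this is the case. The proviso is automatic if $d=1$ or if $\nu$ has a bounded density, and the "only if" part holds without it.*

*Proof.* In the two cases mentioned $w_\nu$ is bounded, and sufficiency is Theorem 1.

Conversely, assume (11). Then $e_{O_j}\to0$ in $L^1_{\rm loc}$, hence in $H^1_{\rm loc}$ by (5). Along a subsequence, it tends to $0$ in $H^1_{\rm loc}$ of almost every line parallel to the first axis. Since $e_{O_j}=1$ on $O_j$, each bounded segment of such a line misses $O_j$ for large $j$. On almost every line, $F$ therefore agrees locally with one of the $G_j$, and so belongs to $W^{2,1}_{\rm loc}(\mathbb R)$. ∎

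For example, take $\varphi(t)=|t|$, or let $\varphi'$ be the Cantor function. For every $\nu$ and every $\lambda>1$, the forward sums then diverge for all $a$ outside a meagre subset of $\mathcal A_\lambda$. For $a=I$ they converge to the Itô integral.

When $d\ge2$, the localization in Definition 1 cannot be omitted. Any $F\in W^{1,1}_{\rm loc}$ that is smooth off the origin is admissible as soon as $\nu(\{0\})=0$.

Theorem 2 rests on two propositions. The first produces the Hessian, and the second controls it near the starting point.

**Proposition 3.** *Suppose that $|\nabla F|^2$ is $\mu$-finite, and that $I_n(1/2)$ converges in $P^a_\mu$-probability for a non-meagre set of $a\in\mathcal A_\lambda$. Then $F$ is $\mu$-admissible.*

**Proposition 4.** *Suppose that $F$ is $\mu$-admissible, and that $I_n(1)$ converges in $P^a_\nu$-probability for a non-meagre set of $a\in\mathcal A_\lambda$. Then $|\mathsf H|$ is $\nu$-finite.*

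**Notation 3.** Put $\kappa=(1-1/\lambda)/2$. Let $\Theta$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,1]$. Let $\mathcal S$ be the set of $a$ with $a-I\in C_c^\infty$ and all eigenvalues in $(1/\lambda,\lambda)$. It is convex and dense in $\mathcal A_\lambda$.

We shall use the product rule for $\theta f$ when $\theta\in H^1_{\rm loc}\cap L^\infty$, $f\in W^{1,1}_{\rm loc}$ and $f\nabla\theta\in L^1_{\rm loc}$. It follows by truncating $f$.

### 4.2 Proof of Proposition 3

Fix $\gamma>0$, and put $T=1/2$.

**1) Reduction to $H^1$.** Let $u=u^I_{|\nabla F|^2/j}$ and $\theta=\chi\,\Theta(u)$, where $\chi$ is a smooth cut-off. By Lemma 1, $\theta\in H^1\cap L^\infty$ and $\theta\nabla F\in L^2$. By (3), $c_\mu(\{\theta\ne1\})$ is small if $j$ is large and $\chi=1$ on a large ball.

Let $F^{[m]}=\theta\,\big((F\wedge m)\vee(-m)\big)$. Then $F^{[m]}\in H^1$, and $F^{[m]}/m\to0$ in $H^1$. Moreover, $F^{[m]}=F$ outside $\{\theta\ne1\}\cup\{|F^{[m]}|/m\ge1\}$.

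By (F4) and Lemma 2(a), there are therefore $F_1\in H^1$ and an open set $O_1$ such that $F=F_1$ a.e. off $O_1$, and
$$c_\mu(O_1)\le\gamma,\qquad\sup_{a\in\mathcal A_\lambda}P^a_\mu(\sigma_{O_1}\le1)\le\gamma .$$

By Lemma 3(a), the map $f\mapsto\int_0^Tf(X_s)\,ds$ extends to a linear map $A:H^{-1}\to L^2(P^a_\mu)$ of norm at most $C$. Let $I^1_n$ be the forward sums of $F_1$. For $a\in\mathcal S$,
$$I^1_n(T)\to F_1(X_T)-F_1(X_0)-A(a:D^2F_1)\qquad\text{in }L^2(P^a_\mu). \tag{12}$$
Indeed, $X$ is then an Itô process with bounded coefficients and marginal densities at most $1$. So each term in (12) has norm at most $C_a\|F_1\|_{H^1}$, uniformly in $n$. For $F_1\in C_c^\infty$, (12) is Itô's formula.

**2) The category argument.** Fix $\epsilon>0$. By Lemma 3(c), the sets
$$\{a:\ P^a_\mu(|I_n(T)-I_N(T)|>\epsilon)\le\gamma\ \text{ for all }n\ge N\},\qquad N\ge1,$$
are closed. Their union is not meagre, so one of them contains a nonempty open set $\mathcal U_\epsilon$. For the corresponding $N$, consider the cylindrical variable $R=F_1(X_T)-F_1(X_0)-I^1_N(T)$. By (12),
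$$P^a_\mu\big(|A(a:D^2F_1)-R|>\epsilon\big)\le2\gamma\qquad(a\in\mathcal U_\epsilon\cap\mathcal S).$$

Fix any $a_0\in\mathcal U_\epsilon\cap\mathcal S$. By Lemma 3(a,b), there is a cylindrical $R'$ such that
$$P^a_\mu\big(|A(a_0:D^2F_1)-R'|>\epsilon\big)\le\gamma\qquad(a\in\mathcal A_\lambda).$$
So $|R-R'|>2\epsilon$ has probability at most $3\gamma$ under $P^{a_0}_\mu$. By Lemma 3(c), it has probability at most $4\gamma$ under $P^a_\mu$ for all $a$ in some ball $\mathcal B\subset\mathcal U_\epsilon$ centred at $a_0$. Hence
$$P^a_\mu\big(|A((a-a_0):D^2F_1)|>4\epsilon\big)\le7\gamma\qquad(a\in\mathcal B\cap\mathcal S). \tag{13}$$

**3) The minimax argument.** For $a\in\mathcal A_\lambda$ and an event $\Lambda$, define $\psi_\Lambda\in H^1$ by
$$\langle f,\psi_\Lambda\rangle=E^a_\mu[1_\Lambda A(f)]\qquad(f\in H^{-1}).$$
Then $\psi_\Lambda\ge0$ and $\|\psi_\Lambda\|_{H^1}\le C_1P^a_\mu(\Lambda)^{1/2}$. The sum $\psi_\Lambda+\psi_{\Lambda^c}$ is the occupation density of $X$ on $[0,T]$. By (F1), it lies between $\rho$ and $1$, where $\rho$ is a positive continuous function depending only on $d$ and $\lambda$.

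Let $\mathcal K$ be the set of $\psi\in H^1$ such that $0\le\psi\le1$, $\|\psi\|_{H^1}\le C_1$, and
$$\psi+v\ge\rho\quad\text{for some }v\text{ with }\|v\|_{H^1}\le C_1\sqrt{7\gamma}.$$
This set is convex and weakly compact, and it does not depend on $\epsilon$.

Take for $\Lambda$ the complement of the event in (13). We see that, for each $a\in\mathcal B\cap\mathcal S$, some $\psi\in\mathcal K$ satisfies
$$\langle(a-a_0):D^2F_1,\psi\rangle\le4\epsilon. \tag{14}$$
The left side is affine in $a$, which ranges over a convex set. It is affine and weakly continuous in $\psi$, which ranges over a weakly compact convex set. By the minimax theorem [7], *a single $\psi\in\mathcal K$ satisfies (14) for all $a\in\mathcal B\cap\mathcal S$.*

Every symmetric $b\in C^\infty_c$ of small enough supremum norm can be taken as $a-a_0$. Therefore the symmetric distribution
$$\psi D^2F_1:=D(\psi\nabla F_1)-\nabla F_1\otimes\nabla\psi$$
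is a finite measure.

**4) Removal of the singular part.** Apply steps 2 and 3 with $\epsilon=1$. We obtain $\psi_1\in\mathcal K$ such that $m=\psi_1D^2F_1$ is a finite measure. Then $\psi_1\nabla F_1\in BV_{\rm loc}$, and by (F5) $|m|$ charges no set of zero capacity. Mollifying $\psi$ and using (F4), we get
$$(\psi\psi_1)D^2F_1=\tilde\psi\,m\qquad(\psi\in\mathcal K). \tag{15}$$

Let $m_s$ be the singular part of $m$. Given $\epsilon>0$, choose a compact Lebesgue-null set $Z$ with $|m_s|(Z^c)\le\epsilon$. We can choose $a_0\in\mathcal U_\epsilon\cap\mathcal S$ equal to $I$ near $Z$, since this only requires a modification on a set of small measure. Let $\psi$ be given by step 3, and put $m'=\psi D^2F_1$.

In (14) we may now take for $a-a_0$ any smooth symmetric $b$ with $|b|\le\kappa$ that is supported close enough to $Z$. Hence $|m'|(Z)\le4\epsilon/\kappa$. By (15) and its counterpart for $m'$, we have $\tilde\psi\,m=\tilde\psi_1m'$. It follows that
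$$\int\tilde\psi\,d|m_s|\le\epsilon+4\epsilon/\kappa .$$

Let $\epsilon\to0$. Weak compactness, Mazur's lemma and (F4) give $\psi_2\in\mathcal K$ with $\int\tilde\psi_2\,d|m_s|=0$. Put $\phi=\psi_1\psi_2$. By (15), $\phi D^2F_1$ is an integrable function. So $\phi\nabla F_1\in W^{1,1}_{\rm loc}\cap L^2$.

**5) Conclusion.** Let $B$ be a large ball centred at the origin, and put $c=\frac12\inf_B\rho$. The field
$$h=\frac{\phi\nabla F_1}{\phi\vee c^2}$$
belongs to $W^{1,1}_{\rm loc}$. Let $v_1,v_2$ be associated with $\psi_1,\psi_2$ as in the definition of $\mathcal K$. Then $h=\nabla F$ a.e. outside $O_1\cup B^c\cup\{v_1\ge c\}\cup\{v_2\ge c\}$. By (F4),
$$c_\mu(\{h\ne\nabla F\})\le\gamma+c_\mu(B^c)+C\sqrt\gamma/c .$$
This is arbitrarily small if we choose first $B$ and then $\gamma$. Take an open set $O$ containing $\{h\neq\nabla F\}$ up to a null set, with $\int e_O\,d\mu$ small, and apply Proposition 1 with $u=e_O$. ∎

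### 4.3 Proof of Proposition 4

Let $S$ be the Borel set of points $x$ for which $|\mathsf H|$ is not $\delta_x$-finite. It does not depend on $a$, by Lemma 2(b). It is Lebesgue-null, because $|\mathsf H|$ is $\mu$-finite.

From any starting point, $\int_s^t|\mathsf H|(X_r)\,dr<\infty$ a.s. for $0<s<t$. By Blumenthal's law, for $x\in S$,
$$\int_0^t|\mathsf H|(X_r)\,dr=\infty\quad\text{for all }t>0,\qquad P^a_x\text{-a.s.} \tag{16}$$

Suppose that $\nu(S)>0$. Conditioning $\nu$ preserves the hypothesis, so we may assume that $\nu$ is carried by a compact set $N\subset S$.

**1) Choice of coefficients.** Fix $\gamma>0$. As in §4.2, there are a number $M$ and a nonempty open set $\mathcal U\subset\mathcal A_\lambda$ such that
$$P^a_\nu(|I_n(1)|>M)\le\gamma\qquad\text{for all }n\text{ and all }a\in\mathcal U.$$
Since $N$ is null, we can find an open set $W\supset N$ and a field $a_0$ equal to $I$ on $W$, such that $\mathcal U$ contains every $a\in\mathcal A_\lambda$ equal to $a_0$ off $W$.

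Let $W'\subset W$ be a Borel set at positive distance from $N$, and let $|\xi|=1$. Define $a_j\in\mathcal U$ by
$$a_j^{-1}=a_0^{-1}+\kappa1_{W'}\varepsilon_j\,\xi\otimes\xi ,$$
as in (6). The finite-dimensional laws of $P^{a_j}$ converge to those of $P^{a_0}$. The coefficients themselves converge weak-$*$ to a different field,
$$\bar a=a_0+\beta1_{W'}\,\xi\otimes\xi,\qquad\beta=\frac{\kappa^2}{1-\kappa^2}.$$

Let $s>0$ be dyadic and so small that, under $P^{a_0}_\nu$, the process hits $\overline{W'}$ by time $s$ with probability at most $\gamma/2$. For a bounded matrix field $b$, put
$$Y(b)=F(X_1)-F(X_s)-\int_s^1b:\mathsf H\,(X_r)\,dr .$$
By Theorem 1 for $\mu$ and the Markov property, $I_n(1)-I_n(s)\to Y(a)$ in $P^a_\nu$-probability. So for each $a\in\mathcal U$ and all large $n$,
$$P^a_\nu\big(|I_n(s)+Y(a)|>M+1\big)\le2\gamma. \tag{17}$$

**2) Passage to the limit.** For each $\epsilon>0$, there is a bounded, compactly supported $\mathsf H'$ such that
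$$\sup_{a\in\mathcal A_\lambda}P^a_\nu\Big(\int_s^1|\mathsf H-\mathsf H'|(X_r)\,dr>\epsilon\Big)\le\epsilon .$$
To see this, take (11) for $\mu$. By Lemma 2(a) and (F1), the probability of visiting $O_m$ during $[s,1]$ tends to $0$ as $m\to\infty$, uniformly in $a$. It then suffices to truncate $D^2G_m\in L^1$.

The functions $(a_j-\bar a):\mathsf H'$ tend weakly to $0$ in $L^2$ and have a common compact support. They therefore tend to $0$ in $H^{-1}$. By Lemma 3(a), applied from time $s$,
$$P^{a_j}_\nu\big(|Y(a_j)-Y(\bar a)|>1\big)\le\gamma\qquad\text{for large }j. \tag{18}$$
By Lemma 3(b), there is a cylindrical $R$, involving only times in $[s,1]$, such that
$$P^a_\nu\big(|Y(\bar a)-R|>1\big)\le\gamma\qquad(a\in\mathcal A_\lambda). \tag{19}$$

By (F3), the laws $P^{a_j}_\nu$ and $P^{a_0}_\nu$ differ by at most $\gamma/2$ on any event determined by time $s$. By Lemma 3(c), the conditional laws of $R$ given $X_s=x$ converge in total variation for every $x$. So for large $j$, and all $n$ with $2^ns\in\mathbb N$, the two laws of $(I_n(s),R)$ differ by at most $\gamma$ on any Borel set.

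Fix such a $j$, and then take $n$ large. From (17)–(19),
$$P^{a_j}_\nu(|I_n(s)+R|>M+3)\le4\gamma,$$
and hence
$$P^{a_0}_\nu(|I_n(s)+Y(\bar a)|>M+4)\le6\gamma .$$
Comparing with (17) for $a_0$, we obtain
$$P^{a_0}_\nu\Big(\beta\,\Big|\int_s^1(1_{W'}\,\mathsf H\xi\cdot\xi)(X_r)\,dr\Big|>2M+5\Big)\le8\gamma. \tag{20}$$

**3) Conclusion.** Choose $W'$ inside $\{\pm\mathsf H\xi\cdot\xi>0\}$. In (20), let $s\downarrow0$, and then let $W'$ increase to $(W\setminus N)\cap\{\pm\mathsf H\xi\cdot\xi>0\}$. This shows that
$$\int_0^1\big(1_W(\mathsf H\xi\cdot\xi)^\pm\big)(X_r)\,dr=\infty$$
with probability at most $8\gamma$.

A symmetric matrix is controlled by the values of its quadratic form at $d(d+1)/2$ fixed unit vectors. So $\int_0^1(1_W|\mathsf H|)(X_r)\,dr$ is infinite with probability at most $8d(d+1)\gamma$. But $W$ is a neighbourhood of $N$, so this probability is $1$ by (16). For small $\gamma$ this is a contradiction. ∎

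### 4.4 Proof of Theorem 2

The implication 1 ⇒ 2 is Theorem 1, and 2 ⇒ 3 is immediate.

**3 ⇒ 4.** Since $\mathcal A_\lambda$ is complete, only the $\nu$-finiteness of $|\nabla F|^2$ needs proof. Take $a=I$. Let $J_n$ be the continuous local martingale obtained by integrating against $X$ the step process equal to $\nabla F(X_{t_i})$ on $(t_i,t_{i+1}]$. It equals $I_n$ at grid points.

Let $\tau$ be the first time its bracket reaches $L$, and let $K>M>0$. By the Dambis–Dubins–Schwarz theorem,
$$P^I_\nu(\tau\le1,\ |J_n(\tau)|\le K)\le2K/\sqrt L .$$
Given the past at $\tau$, the increment of $J_n$ up to the next grid point is a centred Gaussian variable, possibly zero. Its density at distance at least $K-M$ from the origin is at most $1/(K-M)$. Hence
$$P^I_\nu(\tau\le1)\le P^I_\nu\Big(\sup_{t\le1}|I_n(t)|>M\Big)+\frac{2M}{K-M}+\frac{2K}{\sqrt L}.$$

Choosing $M$, $K$ and $L$ in turn, we see that the sums $2^{-n}\sum_i|\nabla F(X_{t_i})|^2$ are tight. Lemma 3(b), applied to $|\nabla F|^2\wedge m$, gives $\int_0^1|\nabla F|^2(X_s)\,ds<\infty$ a.s. The Markov property extends this to all times.

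**4 ⇒ 1.** The variable $I_n(1)-I_n(1/2)$ is the shift of $I_n(1/2)$ by time $1/2$, and the law of $X_{1/2}$ is equivalent to $\mu$. So Proposition 3 applies, and $F$ is $\mu$-admissible. By Proposition 4, the function $V=|\mathsf H|+|\nabla F|^2$ is $\nu$-finite.

Let $u=u^I_{V/m}$. Then $\int u\,d\nu\to0$ as $m\to\infty$, and Lemma 1(a) gives
$$1_{\{u\le3/4\}}V\,w_\nu\in L^1_{\rm loc}. \tag{21}$$
Put $\theta=\Theta(u)$ and $h=\theta\nabla F$. We claim that $h\in W^{1,1}_{\rm loc}$, with
$$Dh=\theta\mathsf H+\nabla F\otimes\nabla\theta. \tag{22}$$

Take $G_j$ and $O_j$ as in (11) for $\mu$, and put $\theta_j=\theta(1-e_{O_j})$. By (5), $\theta_j\to\theta$ in $H^1_{\rm loc}$. Both $\theta_j$ and $\nabla\theta_j$ vanish a.e. on $O_j\cup\{u\ge3/4\}$. So $\theta_j\nabla F=\theta_j\nabla G_j$, and by (21) the product rule applies:
$$D(\theta_j\nabla F)=\theta_j\mathsf H+\nabla F\otimes\nabla\theta_j .$$
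By (21) and the Cauchy–Schwarz inequality, the right side converges in $L^1_{\rm loc}$. This proves (22).

On $\{u<1/2\}$ we have $h=\nabla F$ and $Dh=\mathsf H$ a.e. By (21), Proposition 1 applies. It provides $G\in\mathcal W_\nu$ with
$$c_\nu(\{F\ne G\})\le\eta^{-1}\int u\,d\nu .$$
Letting $m\to\infty$ shows that $F$ is $\nu$-admissible. ∎
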